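\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ddiv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\OO}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\data}{\mathtt{data}}

\begin{document}

\title[Degenerate/singular stochastic parabolic systems]{Higher integrability and Calder\'on-Zygmund estimates for degenerate/singular stochastic parabolic systems with gradient noise}
\author{Claude}
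\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove local and global higher integrability of the spatial gradient for stochastic parabolic systems with $p$-growth, $1<p<\infty$. The coefficients are only measurable, and the noise may depend on the gradient to the full extent allowed by stochastic parabolicity. For $p$-Laplacian structure with small BMO coefficients and small gradient noise we obtain Calder\'on-Zygmund estimates for every finite exponent above $p$. Both results come from a stochastic convolution whose viscosity is tied to the level set under consideration.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the integrability of the spatial gradient $Du$ for the stochastic Cauchy-Dirichlet problem
\begin{equation}\label{eq}\left\{
\begin{alignedat}{2}
du&=\ddiv\big(\ba(Du,x,t)+F\big)\,dt+\big(\bb(Du,x,t)+G\big)\,dW&&\quad\text{in }\OO_T,\\
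u&=0&&\quad\text{on }\partial\OO\times(0,T),\\
u(0)&=u_0&&\quad\text{in }\OO.
\end{alignedat}\right.
\end{equation}
The unknown takes values in $\R^N$, $N\ge1$, the set $\OO\subset\R^n$, $n\ge2$, is a bounded $C^1$ domain, and $\OO_T:=\OO\times(0,T)$. The noise $W=(W^i)_{i\ge1}$ is a sequence of independent Brownian motions, and the equation is understood in the It\^o sense. The fields $\ba,F$ take values in $\R^{N\times n}$, the fields $\bb,G$ take values in $\ell^2(\R^N)$, and all four may be random. Apart from measurability, our basic assumption is that
\begin{equation}\label{str}
|\ba(\xi,x,t)|\le\La_1|\xi|^{p-1},\qquad
\ba(\xi,x,t)\cdot\xi-\tfrac12|\bb(\xi,x,t)|^2\ge\La_0|\xi|^p
\end{equation}
for some $1<p<\infty$ and $\La_1\ge\La_0>0$. The second inequality is the stochastic parabolicity condition. A model is
$$
du=\ddiv\big(\mu|Du|^{p-2}Du\big)\,dt+\sum_i|Du|^{\frac{p-2}2}(\varsigma_i\cdot D)u\,dW^i,
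$$
where $\mu$ and $\varsigma_i$ are measurable, $\mu\le\La_1$ and $\mu-\frac12\sum_i|\varsigma_i|^2\ge\La_0$. We measure the forcing terms by
\begin{equation}\label{f}
f:=|F|^{\frac1{p-1}}+|G|^{\frac2p}.
\end{equation}
Such problems are basic examples of the variational theory of stochastic evolution equations \cite{KR81,LR15}, in which It\^o's formula bounds the $L^p$-norm of $Du$ in terms of the $L^p$-norm of $f$. The question is whether this bound persists for exponents $q>p$.

Without noise the answer is well known. A small gain of integrability under measurable coefficients is due to Meyers \cite{Mey63} for elliptic equations, to Giaquinta and Struwe \cite{GS82} for parabolic systems with $p=2$, and to Kinnunen and Lewis \cite{KL00} for $p>\frac{2n}{n+2}$. Acerbi and Mingione \cite{AM07} reached all $q<\infty$ for $p$-Laplacian structure; see \cite{BOR13,Bog14} for global versions and \cite{ABDM26} for recent work on non-divergence data.

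With noise, the corresponding results concern $p=2$. All exponents $q\ge2$ are covered by Krylov's theory \cite{Kry99} and by the stochastic maximal regularity theorem of van Neerven, Veraar and Weis \cite{NVW12}. Meyers type estimates with measurable coefficients and gradient noise were proved by Bechtel and Veraar \cite{BV23} and by Agresti \cite{Agr24}, see also \cite{Zha26}. These are the results closest to ours. They come from perturbation or interpolation of linear solution operators. For $p\ne2$, second order estimates, gradient integrability and time regularity have been obtained in \cite{Ges12,Bre15,Wic23} for smooth structure and for noise coefficients that can be differentiated in space. To our knowledge, no gain of gradient integrability under \eqref{str} alone was known for any $p\ne2$.

We establish this gain for every $1<p<\infty$, both locally (Theorem \ref{thm1}) and up to the parabolic boundary (Theorem \ref{thm2}). For $p$-Laplacian structure with $p>\frac{2n}{n+2}$ and small $\bb$, we then obtain all exponents $q<\infty$ (Theorem \ref{thm3}). The global estimates include a bound for the paths in a Besov space, and they have no scaling deficit.

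Let us explain the difficulty. The proofs in \cite{KL00,AM07} use energy estimates on intrinsic cylinders selected by an exit time argument. In our setting these cylinders are random and depend on the future of the solution, so the stochastic integrals over them cannot be treated as martingales. The usual remedy is to subtract a stochastic convolution and argue path by path, as in \cite{DMH15}. However, a convolution with the heat semigroup scales linearly. It asks for $G\in L^q\cap L^{q/(p-1)}$ instead of $G\in L^{2q/p}$, which for $p\neq2$ excludes noise of the natural size $|Du|^{p/2}$. A pathwise argument also loses the cancellation expressed by \eqref{str}.

Our starting point is an idea of Byun, Park and Shin \cite{BPS21}, developed for deterministic measure data problems. To adapt the method of \cite{CP98}, they study the level $\la$ of the gradient with an operator that itself depends on $\la$, namely the maximal operator conjugated by the dilation $t\mapsto\la^{2-p}t$. Its bounds do not depend on $\la$, and it is eliminated from the level set inequality before one integrates over the levels. We apply the same dilation to the solution operator of the stochastic heat equation. At the level $\la$ we subtract from $u$ the solution of a linear equation with viscosity $\la^{p-2}$, driven only by those parts of the flux and of the noise that lie below $\la$. This splitting is pointwise, hence adapted, and It\^o's formula for the remainder produces exactly the expression in \eqref{str}. Integration in $\la$ then gives a small factor $q-p$, as in the work of Lewis \cite{Lew93} and of Iwaniec and Sbordone \cite{IS94} on very weak solutions. For large $q$ we combine a second splitting with the intrinsic maximal function of \cite{BPS21} and a comparison argument in the spirit of \cite{AM07}.

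The results are stated in Section \ref{s2}, which also contains the linear tools. Section \ref{s3} derives energy estimates above a given level. Sections \ref{s4} and \ref{s5} contain the comparison and covering arguments, which are needed only for Theorem \ref{thm3}. The three theorems are proved in Section \ref{s6}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and main results}\label{s2}

\subsection{Notation}
We fix a probability space with a filtration $(\cF_t)$ satisfying the usual conditions. All coefficients and data are jointly measurable with respect to the progressive $\sigma$-field and the Borel $\sigma$-field in $(\xi,x)$, and the sample point is suppressed. We write $\data:=(n,N,p,\La_0,\La_1)$, $\|\cdot\|_r$ for the norm of $L^r(\OO)$, and $r':=\frac r{r-1}$. Lebesgue measure is often omitted from integrals. For $\la>0$ we set
$$
I_r^\la(t_0):=(t_0-\la^{2-p}r^2,\,t_0+\la^{2-p}r^2),\qquad Q_r^\la(x_0,t_0):=B_r(x_0)\times I_r^\la(t_0),
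$$
and $B_r^+:=B_r(0)\cap\{x_n>0\}$. The intrinsic maximal function of \cite{BPS21} is
$$
\mathcal M^\la h(x,t):=\sup_{r>0}\fint_{Q_r^\la(x,t)}|h|.
$$

Let $e^{t\Delta}$ be the Dirichlet heat semigroup of $\OO$. For $a\in L^2(\OO)$ and $r\ge2$ put
$$
Z_a(x,t):=D(e^{t\Delta}a)(x),\qquad [a]_r:=\|Z_a\|_{L^r(\OO\times(0,\infty))}.
$$
Then $[a]_2^2=\frac12\|a\|_2^2$, and so $[\,\cdot\,]_r$ is lower semicontinuous on $L^2(\OO)$. Since $e^\Delta$ is a strict contraction of $L^2(\OO)$ and $\|a\|_2^2-\|e^\Delta a\|_2^2=2\int_0^1\int_\OO|Z_a|^2$, we also have
\begin{equation}\label{L2}
\|a\|_2\le c(r,\OO)[a]_r.
\end{equation}

\subsection{Variational solutions}
We always assume that $u_0$ is $\cF_0$-measurable and that $\E\|u_0\|_2^2+\E\int_{\OO_T}f^p<\infty$. We abbreviate
$$
J:=\ba(Du,x,t)+F,\qquad \Sigma:=\bb(Du,x,t)+G.
$$

\begin{definition}
An adapted process $u$ with continuous paths in $L^2(\OO;\R^N)$ is a {\em local solution} in $\OO_T$ if $\E\sup_t\|u(t)\|_2^2+\E\int_{\OO_T}|Du|^p<\infty$ and
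$$
d(u,\varphi)_{L^2}=-\Big(\int_\OO J\cdot D\varphi\Big)dt+(\varphi,\Sigma\,dW)_{L^2}\quad\text{for all }\varphi\in C_c^\infty(\OO;\R^N).
$$
It is a {\em solution} of \eqref{eq} if in addition $u(0)=u_0$ and $u\in L^p(0,T;W_0^{1,p}(\OO))$ almost surely.
\end{definition}

Solutions exist under the usual monotonicity and continuity assumptions \cite{KR81,LR15}, but we do not impose these. We use It\^o's formula in the following form, which follows from \cite[Theorem 4.2.5]{LR15} by localization. Let $V:=W_0^{1,p}(\OO)\cap L^2(\OO)$ and $de=A\,dt+S\,dW$, where almost surely $e\in C([0,T];L^2)\cap L^p(0,T;V)$, $A\in L^{p'}(0,T;V^*)$ and $S\in L^2(\OO_T;\ell^2)$. Then
\begin{equation}\label{ito}
d\|e\|_2^2=\big(2\langle A,e\rangle+\|S\|_2^2\big)dt+2(e,S\,dW)_{L^2}.
\end{equation}

\subsection{Main results}
The first two theorems require nothing of the coefficients beyond \eqref{str}.

\begin{theorem}\label{thm1}
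Let $1<p<\infty$ and assume \eqref{str}. There are $\sigma>0$ and $c\ge1$, depending only on $\data$, such that every local solution in $B_{2r}\times(0,T)$ satisfies
\begin{equation}\label{loc}
\E\int_s^T\!\!\int_{B_r}|Du|^q\le c\,\E\int_0^T\!\!\int_{B_{2r}}\Big(f^p+\frac{|u|^p}{r^p}+\frac{|u|^2}{s}\Big)^{\frac qp}
\end{equation}
for $0<s<T$ and $p<q\le p+\sigma$. If moreover $p>\frac{2n}{n+2}$ and $f\in L^q(B_{2r}\times(0,T))$ almost surely, then $Du\in L^q(B_r\times(s,T))$ almost surely.
\end{theorem}

\begin{theorem}\label{thm2}
Let $1<p<\infty$ and assume \eqref{str}. There is $\sigma=\sigma(\data,\OO)>0$ such that for $p<q\le p+\sigma$ every solution of \eqref{eq} satisfies
\begin{equation}\label{main}
\E\sup_{0\le t\le T}[u(t)]_\rho^\rho+\E\int_{\OO_T}|Du|^q\le c\,\E\Big([u_0]_\rho^\rho+\int_{\OO_T}|F|^{\frac q{p-1}}+|G|^{\frac{2q}p}\Big),
\end{equation}
where $\rho:=q-p+2$ and $c=c(\data,q,\OO)$.
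\end{theorem}

For large $q$ some structure is necessary, even in the deterministic linear case \cite{Mey63}. A map $\bar\ba(\xi,t)$, measurable in $t\in\R$, is called a {\em reference field} in either of the following cases:
\begin{enumerate}[(a)]
\item $N\ge1$ and $\bar\ba(\xi,t)=\mu(t)|\xi|^{p-2}\xi$ with $\La_0\le\mu\le\La_1$;
\item $N=1$, $\bar\ba$ is $C^1$ in $\xi\neq0$, $\bar\ba(0,t)=0$, and
$$
|\bar\ba|+|\xi||D_\xi\bar\ba|\le\La_1|\xi|^{p-1},\qquad D_\xi\bar\ba\,\eta\cdot\eta\ge\La_0|\xi|^{p-2}|\eta|^2\quad(\eta\in\R^n).
$$
\end{enumerate}

\begin{definition}\label{van}
The field $\ba$ is {\em $(\delta,R)$-vanishing} if the following holds almost surely. For every ball $B$ of radius at most $R$ and every bounded interval $I$ there are a reference field $\bar\ba$ and a measurable function $0\le\Theta\le2\La_1$ on $(B\times I)\cap\OO_T$ such that
$$
|\ba(\xi,x,t)-\bar\ba(\xi,t)|\le\Theta(x,t)|\xi|^{p-1},\qquad\int_{(B\times I)\cap\OO_T}\Theta\le\delta|B\times I|.
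$$
\end{definition}

This is a small BMO condition in $x$, modeled on \cite{BOR13,BPS21}. It imposes no regularity in time or in the sample point.

\begin{theorem}\label{thm3}
Let $\frac{2n}{n+2}<p<q<\infty$ and assume \eqref{str}. There is $\delta=\delta(\data,q,\OO)>0$, and for each $R>0$ there is $\kappa=\kappa(\data,q,\OO,R)>0$, with the following property. If $\ba$ is $(\delta,R)$-vanishing and $|\bb(\xi,x,t)|\le\kappa|\xi|^{p/2}$, then every solution of \eqref{eq} satisfies \eqref{main} with $\rho=q-p+2$ and $c=c(\data,q,\OO,R)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Finiteness of the left-hand sides is part of the assertions, and no constant depends on $T$. The scaling $u\mapsto Lu(x,L^{p-2}t)$, $W\mapsto L^{\frac{2-p}2}W(L^{p-2}t)$ preserves the assumptions and multiplies every term of \eqref{main} by $L^\rho$. Thus the exponents are the ones dictated by the equation.

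\item By the description of $(-\Delta)^{1/2}$ recalled below and \cite[Sections 1.14 and 1.15]{Tri78}, $[\,\cdot\,]_\rho$ is equivalent to the norm of the Besov space $(L^\rho,W_0^{1,\rho})_{1-2/\rho,\rho}$. For $p=2$ this is the trace space of the linear theory \cite{NVW12}. For $q>n+p$, the estimate \eqref{main} therefore bounds $\E\sup_t\|u(t)\|^\rho_{C^{0,1-(n+2)/\rho}(\overline\OO)}$.

\item The number $\kappa$ has to depend on $q$, a phenomenon observed in \cite{BrV12}. Let $p=2$, $\ba(\xi)=\xi$, $N=n$, $\OO=B_1$, and let $\varphi(x)=\varphi_0(|x|)x/|x|$ be a Dirichlet eigenfunction with eigenvalue $\mu$. Then $|\varphi|\le|D\varphi|$, and $u=\exp(\kappa W_t^1-(\mu+\kappa^2/2)t)\varphi$ solves \eqref{eq} with $f=0$ and the single noise coefficient $\kappa|\xi|\varphi/|D\varphi|$. The estimate \eqref{main} fails as $T\to\infty$ if $(q-1)\kappa^2\ge2\mu$.
\end{enumerate}
\end{remark}

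\subsection{Preliminary tools}
Given $q>p$, we fix the exponents
\begin{equation}\label{exp}
\vartheta:=\min\{1,p-1\},\quad\beta:=\max\{q,p+1\}+2,\quad m:=\frac\beta\vartheta,\quad\alpha:=m'(p-\vartheta).
\end{equation}
They satisfy $m>\max\{p,p'\}$, $m\ge\rho+1$ and $\alpha<p$. For $q\le p+1$ they depend only on $p$. For a nonnegative random field $\gamma$, a random $a\in L^2(\OO)$ and $r\in\{\alpha,p\}$, let
\begin{align*}
\cN^r_\la(\gamma)&:=\la^p\,\E\int_{\OO_T}\min\big\{(\gamma/\la)^r,(\gamma/\la)^\beta\big\},\\
\cI_\la(a)&:=\la^2\,\E\int_0^\infty\!\!\int_\OO\min\big\{(|Z_a|/\la)^2,(|Z_a|/\la)^m\big\}.
\end{align*}
We shall integrate over the levels with the truncated weights
\begin{equation}\label{weight}
\phi(\la):=\la^{q_1-p}\min\{\la,j\}^{q-q_1},\qquad\Psi(\la):=\la^p\phi(\la),
\end{equation}
where $p\le q_1\le q$ and $j\ge1$. Clearly $\Psi(\la)\le\min\{\la^q,j^{q-q_1}\la^{q_1}\}$, and
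\begin{equation}\label{doub}
0\le\la\phi'(\la)\le(q-p)\phi(\la),\qquad L^{q_1-p}\phi(\la)\le\phi(L\la)\le L^{q-p}\phi(\la)\quad(L\ge1).
\end{equation}

\begin{lemma}\label{int}
We have
\begin{gather*}
\int_0^\infty\cN_\la^\alpha(\gamma)\,d\phi(\la)\le(q-p)\Big(1+\frac1{p-\alpha}\Big)\E\int_{\OO_T}\Psi(\gamma),\\
\int_0^\infty\cN_\la^p(\gamma)\,d\phi(\la)\le q\,\E\int_{\OO_T}\Psi(\gamma),\qquad\int_0^\infty\cI_\la(a)\,d\phi(\la)\le q\,\E[a]_\rho^\rho.
\end{gather*}
\end{lemma}

\begin{proof}
For a number $\gamma>0$ we have $\int_0^\gamma\gamma^p\,d\phi=\Psi(\gamma)$, and \eqref{doub} gives
$$
\int_0^\gamma\la^{p-\alpha}\gamma^\alpha\,d\phi\le\frac{q-p}{p-\alpha}\Psi(\gamma),\qquad\int_\gamma^\infty\la^{p-\beta}\gamma^\beta\,d\phi\le\frac{q-p}{\beta-q}\Psi(\gamma).
$$
The first two claims follow from Fubini's theorem. The third follows in the same way from $\phi(\la)\le\la^{\rho-2}$ and $m\ge\rho+1$.
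\end{proof}

We quote the following facts about $A=-\Delta$ with Dirichlet conditions. The operator $A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L^r(\OO)$, $1<r<\infty$ \cite{Cow83}. Since $\OO$ is $C^1$, the domain of $A^{1/2}$ in $L^r(\OO)$ is $W_0^{1,r}(\OO)$, with equivalent norms \cite{JK95,She05}. Finally, in the norm of $L^m(\OO\times(0,\infty))$, $m>2$,
\begin{equation}\label{mr}
\Big\|A\int_0^te^{-(t-s)A}h\,ds\Big\|\le c\|h\|,\qquad\E\Big\|A^{\frac12}\int_0^te^{-(t-s)A}S\,dW\Big\|^m\le c\,\E\|S\|^m
\end{equation}
for progressively measurable $S$, see \cite{Lam87} and \cite[Theorem 1.1]{NVW12}. These two inequalities hold for every injective operator $A$ such that $e^{-tA}$ is a symmetric sub-Markovian semigroup on a $\sigma$-finite measure space.

For $k\ge0$ we set $D_kz:=(Dz,kz)$ and $D_k^*(H',H''):=-\ddiv H'+kH''$. The parameter $k$ serves only to absorb the cut-off errors in Theorem \ref{thm1}.

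\begin{lemma}\label{lin}
Let $\nu>0$ and $k\ge0$. Let $H,S$ be bounded, progressively measurable and zero for large $t$. Let $a$ be $\cF_0$-measurable with $\E\|a\|_2^2<\infty$, and let $a=0$ if $k>0$. Then the solution of
$$
dz=-D_k^*(\nu D_kz+H)\,dt+S\,dW,\qquad z|_{\partial\OO}=0,\qquad z(0)=a,
$$
satisfies
\begin{equation}\label{lin1}
\E\int_0^\infty\!\!\int_\OO|D_kz|^m\le c\,\E\Big(\nu^{-1}[a]_m^m+\int_0^\infty\!\!\int_\OO\nu^{-m}|H|^m+\nu^{-\frac m2}|S|^m\Big)
\end{equation}
with $c=c(m,N,\OO)$. If $k=0$, the same bound holds for $\nu^{-1}\E\sup_t[z(t)]_m^m$.
\end{lemma}

\begin{proof}
Passing to $z(t/\nu)$ and $\nu^{1/2}W(t/\nu)$, we may take $\nu=1$. Let $A_k:=A+k^2$. By the functional calculus, $D_kA_k^{-1/2}$ is bounded on $L^m$ and on $L^{m'}$ uniformly in $k$. Hence so is its adjoint $A_k^{-1/2}D_k^*$. The inequalities \eqref{mr} hold for $A_k$ uniformly in $k$, as one sees by applying them to the direct sum of an arbitrary sequence $A_{k_i}$ on $\OO\times\mathbb N$. Now \eqref{lin1} follows from Duhamel's formula.

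Let $k=0$, and consider the contributions of $a$, $H$ and $S$ separately. For the first, $[e^{t\Delta}a]_m\le[a]_m$. For the second, apply the deterministic case of \eqref{lin1} with $H$ replaced by zero after the time $t$. For the third, $e^{(s-t)\Delta}z(t)=\E(z(s)|\cF_t)$ when $s\ge t$, so that
$$
[z(t)]_m\le\E\big(\|Dz\|_{L^m(\OO\times(0,\infty))}\,\big|\,\cF_t\big).
$$
Doob's inequality bounds the supremum over rational $t$, which suffices by lower semicontinuity.
\end{proof}

\begin{lemma}\label{ini}
Let $\la>0$. Every $\cF_0$-measurable $a$ with $\E\|a\|_2^2<\infty$ is a sum $a^\flat+a^\sharp$ of two random variables of the same kind such that
$$
\E\big(\la^{2-m}[a^\flat]_m^m+\|a^\sharp\|_2^2\big)\le c(m,N,\OO)\,\cI_\la(a).
$$
\end{lemma}

\begin{proof}
For $H\in L^2(\OO\times(0,\infty))$ define $\Pi H\in L^2(\OO)$ by $(\Pi H,\varphi)_{L^2}=2\iint H\cdot Z_\varphi$. Then $\Pi Z_a=a$ and $\|\Pi H\|_2^2\le2\iint|H|^2$. If $H$ is bounded and vanishes for $t>i$, then $\Pi H=z(i)$, where $z_t=\Delta z-2\ddiv H(\cdot,i-t)$ on $(0,i)$ and $z(0)=0$. Lemma \ref{lin} gives $[\Pi H]_m^m\le c\iint|H|^m$, and this extends to all bounded $H\in L^2$ by lower semicontinuity. Take $a^\flat:=\Pi(Z_a\chi_{\{|Z_a|\le\la\}})$.
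\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy type estimates above a level}\label{s3}

We treat two situations at once.
\begin{enumerate}
\item[(G)] $u$ solves \eqref{eq}. We put $Q:=\OO_T$, $\zeta:=1$ and $\ell:=\tau:=\infty$.
\item[(L)] $u$ is a local solution in $\OO_T$, and $T$ is allowed to be a bounded stopping time. We are given a deterministic cylinder $Q_*\subset\OO\times(0,\infty)$ and a smooth function $0\le\zeta\le1$ supported in $Q_*$, with $|D\zeta|\le1/\ell$ and $|\zeta_t|\le1/\tau$. We put $Q:=Q_*\cap\OO_T$.
\end{enumerate}
In both cases let
$$
\bar u:=\zeta u,\qquad g:=\Big(f+\frac{|u|}\ell+\Big(\frac{|u|^2}\tau\Big)^{\frac1p}\Big)\chi_Q,\qquad\gamma:=|Du|\chi_Q+g.
$$
In case (L) we have $\bar u(0)=0$, and we assume $\E\int g^p<\infty$.

\begin{lemma}\label{split}
There is $c=c(\data,m,\OO)$ such that for every $\la>0$
\begin{equation}\label{sp1}
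\E\int_{\{\gamma>\la\}}\zeta^2|Du|^p\le c\Big(\E\int_{\{\gamma>\la\}}\gamma^{p-\vartheta}g^\vartheta+\cN_\la^\alpha(\gamma)+\cI_\la(\bar u(0))\Big).
\end{equation}
In case {\rm(G)} we also have
\begin{equation}\label{sp2}
\la^2\,\E\sup_{0\le t\le T}\big|\{|Z_{u(t)}|>2\la\}\big|\le c\big(\cN_\la^p(\gamma)+\cI_\la(u_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1.} Set $\nu:=\la^{p-2}$ and $k:=\ell^{-1}+(\nu\tau)^{-1/2}$, and define
$$
\bE:=D_k\bar u,\qquad\bJ:=\big(\zeta J,\ k^{-1}(JD\zeta-\zeta_tu)\big),\qquad S:=\zeta\Sigma.
$$
In case (G) we have $k=0$, and the second component of $\bJ$ is zero by convention. Then $d\bar u=-D_k^*\bJ\,dt+S\,dW$.

By \eqref{str} we have $|\bb|^2\le2\La_1|\xi|^p$. Thus $|J|\le c\gamma^{p-1}$ and $|\Sigma|\le c\gamma^{p/2}$ on $Q$. The choice of $k$ gives
$$
k|\bar u|\le\gamma+\nu^{-\frac12}\gamma^{\frac p2},\qquad k^{-1}|JD\zeta|\le c\gamma^{p-1},\qquad k^{-1}|\zeta_tu|\le\nu^{\frac12}\gamma^{\frac p2}.
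$$
Since $1$, $p-1$ and $\frac p2$ lie in $[\vartheta,p-\vartheta]$, it follows that
\begin{equation}\label{size}
\frac{|\bE|}\la+\frac{|\bJ|}{\la^{p-1}}+\frac{|S|}{\la^{p/2}}\le c\max\big\{(\gamma/\la)^\vartheta,(\gamma/\la)^{p-\vartheta}\big\}\quad\text{in }\OO_T.
\end{equation}
Moreover,
$$
\mathcal D:=\bJ\cdot\bE-\tfrac12|S|^2=\zeta^2\big(J\cdot Du-\tfrac12|\Sigma|^2\big)+2\zeta\,(JD\zeta)\cdot u-\zeta\zeta_t|u|^2.
$$
Using \eqref{str} and $g\le\gamma$, we obtain
\begin{equation}\label{diss}
\mathcal D\ge\La_0\zeta^2|Du|^p-c\gamma^{p-\vartheta}g^\vartheta,\qquad|\mathcal D|+|S|^2\le c\gamma^p.
\end{equation}

{\em Step 2.} For a field $X$ on $\OO_T$ write $X^\flat:=X\chi_{\{\gamma\le\la\}}$ and $X^\sharp:=X\chi_{\{\gamma>\la\}}$, both extended by zero for $t\ge T$. These operations preserve progressive measurability. Split $\bar u(0)=a^\flat+a^\sharp$ as in Lemma \ref{ini}, and let $y$ solve
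$$
dy=-D_k^*\big(\nu D_ky+\bJ^\flat-\nu\bE^\flat\big)dt+S^\flat dW,\qquad y|_{\partial\OO}=0,\qquad y(0)=a^\flat.
$$
Put $P:=D_ky-\bE^\flat$. By \eqref{size}, each of $|\bE^\flat|$, $\nu^{-1}|\bJ^\flat|$ and $\nu^{-1/2}|S^\flat|$ is at most $c\la(\gamma/\la)^\vartheta\chi_{\{\gamma\le\la\}}$. As $\vartheta m=\beta$, Lemmas \ref{lin} and \ref{ini} yield
\begin{equation}\label{P}
\la^{p-m}\,\E\int_{\OO_T}|P|^m\le c\big(\cN_\la^\alpha(\gamma)+\cI_\la(\bar u(0))\big).
\end{equation}
In case (G) the same bound holds for $\la^{2-m}\E\sup_t[y(t)]_m^m$.

{\em Step 3.} Up to the time $T$, the remainder $e:=\bar u-y$ satisfies
$$
de=-D_k^*(\bJ^\sharp-\nu P)\,dt+S^\sharp dW,\qquad D_ke=\bE^\sharp-P,\qquad e(0)=a^\sharp.
$$
Formula \eqref{ito} applies, because $m>\max\{p,p'\}$ and $\zeta_tu\in L^\infty(0,T;L^2)$ almost surely. It gives
\begin{multline}\label{id}
\frac12\|e(t)\|_2^2+\int_0^t\!\!\int_\OO\big(\mathcal D^\sharp+\nu|P|^2\big)\\
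=\frac12\|a^\sharp\|_2^2+\int_0^t\!\!\int_\OO(\bJ^\sharp+\nu\bE^\sharp)\cdot P+\int_0^t(e,S^\sharp dW)_{L^2}.
\end{multline}
The last term is a martingale, since $\E\sup_t\|e\|_2^2$ and $\E\int|S|^2$ are finite. By \eqref{size} and Young's inequality with exponents $m'$ and $m$,
\begin{equation}\label{young}
|\bJ^\sharp+\nu\bE^\sharp||P|\le c\la^p(\gamma/\la)^\alpha\chi_{\{\gamma>\la\}}+\la^{p-m}|P|^m.
\end{equation}
We take expectations in \eqref{id} at $t=T$. Then \eqref{diss}, \eqref{P} and \eqref{young} give \eqref{sp1}.

{\em Step 4.} Consider case (G). By the Burkholder-Davis-Gundy inequality, the expected supremum of the last term of \eqref{id} is at most $\frac14\E\sup_t\|e\|_2^2+c\,\E\int|S^\sharp|^2$. Together with \eqref{diss}--\eqref{young} and $\cN^\alpha_\la\le\cN^p_\la$, this shows that
$$
\E\sup_t\|e(t)\|_2^2\le c\big(\cN^p_\la(\gamma)+\cI_\la(u_0)\big).
$$
Since $Z_{u(t)}=Z_{y(t)}+Z_{e(t)}$, Chebyshev's inequality gives
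$$
\la^2\big|\{|Z_{u(t)}|>2\la\}\big|\le\la^{2-m}[y(t)]_m^m+\tfrac12\|e(t)\|_2^2,
$$
and \eqref{sp2} follows.
\end{proof}

The next estimate will control the large cylinders in the covering argument.

\begin{lemma}\label{low}
Let $\frac{2n}{n+2}<p<q$, and let $|\bb|\le\kappa|\xi|^{p/2}$ with $4(\rho-1)\kappa^2\le\La_0$. Then every solution of \eqref{eq} satisfies
$$
\E\int_0^T\|u(t)\|_2^q\,dt\le c(\data,q,\OO)\,\E\Big([u_0]_\rho^\rho+\int_{\OO_T}f^q\Big).
$$
\end{lemma}

\begin{proof}
Let $Y:=\eta+\|u\|_2^2$ with $\eta>0$. By \eqref{ito}, the drift of $Y^{\rho/2}$ is at most
$$
\frac\rho2Y^{\frac{q-p}2}\Big(-2\int_\OO J\cdot Du+(\rho-1)\|\Sigma\|_2^2\Big)\le\frac\rho2Y^{\frac{q-p}2}\big(-\La_0\|Du\|_p^p+c\|f\|_p^p\big).
$$
By Sobolev's inequality $\|u\|_2\le c\|Du\|_p$ and Young's inequality, this is bounded by $-c^{-1}Y^{q/2}+c\|f\|_q^q+c\eta^{q/2}$. Localize the martingale part, take expectations, remove the localization and let $\eta\to0$. The initial term is handled by \eqref{L2}.
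\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pathwise comparison estimates on intrinsic cylinders}\label{s4}

This section is deterministic, and $p>\frac{2n}{n+2}$. We fix $\la>0$, functions $u,z\in L^p(0,T;W_0^{1,p}(\OO))$ and $\Phi\in L^{p'}(\OO_T)$, and we assume that $v:=u-z\in C([0,T];L^2(\OO))$ is a weak solution of
\begin{equation}\label{v}
v_t=\ddiv\big(\ba(Du,x,t)+\Phi\big)\quad\text{in }\OO_T,\qquad v(0)=0.
\end{equation}
After extension of all functions by zero, the equation holds in $\OO\times(-\infty,T)$. For parameters $\theta\in(0,\frac18]$, $K\ge1$ and $M\ge1/\theta$ we define on $\OO_T$
\begin{equation}\label{h}
\begin{aligned}
\psi&:=|Dz|^p+|\Phi|^{p'}+\|v(t)\|_2^p,\\
h&:=|Du|^p+\theta^{-1}|Du|^p\chi_{\{|Du|>K\la\}}+M\psi.
\end{aligned}
\end{equation}
Both functions vanish outside $\OO_T$.

Every reference field satisfies the standard inequalities
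\begin{gather}
|\bar\ba(\xi_1,t)-\bar\ba(\xi_2,t)|\le c(|\xi_1|+|\xi_2|)^{p-1-\vartheta}|\xi_1-\xi_2|^\vartheta,\label{cont}\\
|\xi_1-\xi_2|^p\le\eta|\xi_1|^p+c_\eta\big(\bar\ba(\xi_1,t)-\bar\ba(\xi_2,t)\big)\cdot(\xi_1-\xi_2)\quad(\eta>0).\label{mono}
\end{gather}
We also need the classical gradient bound. For fields of type (b) we refer to \cite[Chapter VIII]{DiB93} and \cite[Theorem 1.6]{Lie93}, and to \cite{BOR13} and \cite[Section 4]{BPS21} for the present form. For fields of type (a), a change of the time variable and an odd reflection reduce it to the interior bound for the $p$-Laplace system in \cite[Chapter VIII, Section 5]{DiB93}.

\begin{lemma}\label{lip}
Let $t_0<T$. Let $U_s$ be the product of $B_s$ with $I_s^\la(t_0)\cap(-\infty,T)$, or else the product of $B_s^+$ with this interval. Let $w$ be a weak solution of $w_t=\ddiv\bar\ba(Dw,t)$ in $U_{2s}$ for a reference field $\bar\ba$, vanishing on $\{x_n=0\}$ in the second case. If $\int_{U_{2s}}|Dw|^p\le L\la^p|Q_s^\la|$, then $|Dw|\le c(\data,L)\la$ almost everywhere in $U_s$.
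\end{lemma}

\begin{lemma}\label{comp}
There is $L_0=L_0(\data)\ge1$ with the following property. For each $\ep\in(0,1)$ there are $\theta=\theta(\data,\ep)$ and, for each $R>0$, a number $M=M(\data,\ep,R,\OO)$ such that if $K\ge1$, the field $\ba$ is $(\theta K^{-p},R)$-vanishing, $(x_0,t_0)\in\OO_T$, and
\begin{equation}\label{stop}
\fint_{Q_s^\la(x_0,t_0)}h\le\la^p\quad\text{for all }s\ge r,
\end{equation}
then
\begin{equation}\label{comp1}
\int_{Q_r^\la(x_0,t_0)\cap\{|Du|>L_0\la\}}|Du|^p\le\ep\la^p|Q_r^\la|.
\end{equation}
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities that tend to zero with $\theta$, at a rate depending only on $\data$. Since $\OO$ is $C^1$, there is $r_0=r_0(\theta,R,\OO)\le R/11$ such that, in suitable orthonormal coordinates centered at any boundary point,
$$
\OO\cap B_{9r_0}=\{x_n>\mathfrak g(x')\}\cap B_{9r_0},\qquad\mathfrak g(0)=0,\quad|D\mathfrak g|\le\theta.
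$$
Rotations preserve the class of reference fields.

{\em Case 1: $r\le r_0$ and $B_{2r}(x_0)\not\subset\OO$.} We use the above coordinates at a boundary point of $B_{2r}(x_0)$. The map $\Xi(x):=(x',x_n-\mathfrak g(x'))$ preserves volume, and
$$
\Xi(\OO\cap B_r(x_0))\subset B_{4r}^+,\qquad\Xi^{-1}(B_{8r}^+)\subset\OO\cap B_{11r}(x_0).
$$
Let $\bar\ba$ and $\Theta$ correspond to $Q_{11r}^\la(x_0,t_0)$ in Definition \ref{van}. On the half cylinder $U_{8r}$ put $\tilde v:=v\circ\Xi^{-1}$. Below, $Du$, $Dz$, $\Phi$, $\Theta$ and $\ba$ are evaluated at $\Xi^{-1}(x)$. Then
$$
\tilde v_t=\ddiv\big(\bar\ba(D\tilde v,t)+\mathcal R\big),\qquad\mathcal R:=(\ba(Du)+\Phi)(D\Xi)^{\mathsf T}-\bar\ba(D\tilde v,t),
$$
and
\begin{align*}
|D\tilde v-Du|&\le c\theta|Du|+c|Dz|,\\
|\mathcal R|&\le(c\theta+\Theta)|Du|^{p-1}+c|\Phi|+|\bar\ba(Du,t)-\bar\ba(D\tilde v,t)|.
\end{align*}
By \eqref{stop} with $s=11r$ and the boundedness of $\Theta$,
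$$
\int_{U_{8r}}\Theta^{p'}|Du|^p\le cK^p\la^p\int_{U_{8r}}\Theta+c\int_{U_{8r}\cap\{|Du|>K\la\}}|Du|^p\le c\theta\la^p|Q_r^\la|.
$$
Using also $M\ge1/\theta$, \eqref{cont} and H\"older's inequality, we find
\begin{equation}\label{res}
\int_{U_{8r}}|D\tilde v|^p\le c\la^p|Q_r^\la|,\qquad\int_{U_{8r}}|D\tilde v-Du|^p+|\mathcal R|^{p'}\le o(1)\la^p|Q_r^\la|.
\end{equation}

Let $w$ solve $w_t=\ddiv\bar\ba(Dw,t)$ in $U_{8r}$ with $w=\tilde v$ on the parabolic boundary. It exists by monotone operator theory. Testing the difference of the two equations with $w-\tilde v$, and using \eqref{mono} and Young's inequality, we get
$$
\int_{U_{8r}}|Dw-D\tilde v|^p\le2\eta\int_{U_{8r}}|D\tilde v|^p+c_\eta\int_{U_{8r}}|\mathcal R|^{p'}
$$
for every $\eta>0$. With \eqref{res} this implies
\begin{equation}\label{close}
\int_{U_{8r}}|Dw-Du|^p\le o(1)\la^p|Q_r^\la|.
\end{equation}
For small $\theta$, Lemma \ref{lip} therefore gives $|Dw|\le c_1\la$ in $U_{4r}$, with $c_1=c_1(\data)$. If $L_0\ge2c_1$, then $|Du|\le2|Du-Dw|$ on $U_{4r}\cap\{|Du|>L_0\la\}$. Hence \eqref{comp1} follows from \eqref{close} once $\theta=\theta(\data,\ep)$ is small.

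{\em Case 2: $r\le r_0$ and $B_{2r}(x_0)\subset\OO$.} We repeat Case 1 with $\Xi$ equal to the identity, using the full cylinders $U_{2r}$ and $U_r$ centered at $(x_0,t_0)$. Now $L_0$, $\theta$ and $r_0$ are fixed.

{\em Case 3: $r>r_0$.} Here $C$ may depend on $\data$, $r_0$ and $\OO$. From \eqref{stop} with $s=\max\{2r,\operatorname{diam}\OO\}\le Cr$ we get
$$
\int_{\OO\times I_{2r}^\la(t_0)}\psi\le CM^{-1}\la^2r^{n+2}.
$$
Thus there is $t_1\in(t_0-4\la^{2-p}r^2,\,t_0-\la^{2-p}r^2)$ with $\|v(t_1)\|_2^p\le CM^{-1}\la^pr^n$. We test \eqref{v} with $v$, starting from the time $t_1$. Since $Dv=Du-Dz$, \eqref{str} and Young's inequality yield
$$
\int_{\OO\times I_r^\la(t_0)}|Du|^p\le c\|v(t_1)\|_2^2+c\int_{\OO\times I_{2r}^\la(t_0)}\psi\le C\la^2\big(M^{-\frac2p}r^{\frac{2n}p}+M^{-1}r^{n+2}\big).
$$
We have $\frac{2n}p<n+2$, $r>r_0$ and $\la^p|Q_r^\la|=2|B_1|\la^2r^{n+2}$. So \eqref{comp1} holds when $M$ is large.
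\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covering arguments at a fixed level}\label{s5}

We return to a solution $u$ of \eqref{eq}, with $\frac{2n}{n+2}<p<q$, and put
$$
g_*(x,t):=f+|\Sigma|^{\frac2p}+\|u(t)\|_2.
$$
We first remove the noise, in a different way at each level.

\begin{lemma}\label{lift}
For each $\la>0$ there are processes $z$ and $\Phi$ such that $(u,z,\Phi)$ almost surely satisfies the assumptions of Section \ref{s4}, and such that for every $M\ge1$ the function $\psi$ in \eqref{h} satisfies
$$
\E\int_{\OO_T}\big(M\psi-\tfrac14\la^p\big)_+\le C\big(\cN_\la^p(g_*)+\cI_\la(u_0)\big),\qquad C=C(\data,q,\OO,M).
$$
\end{lemma}

\begin{proof}
Let $\nu:=\la^{p-2}$, and split $u_0=a^\flat+a^\sharp$ by Lemma \ref{ini}. With zero boundary values we solve
\begin{alignat*}{2}
dz_1&=\nu\Delta z_1\,dt+\Sigma\chi_{\{g_*\le\la\}}\,dW,&\qquad z_1(0)&=a^\flat,\\
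dz_2&=\ddiv(|Dz_2|^{p-2}Dz_2)\,dt+\Sigma\chi_{\{g_*>\la\}}\,dW,&\qquad z_2(0)&=a^\sharp.
\end{alignat*}
The second problem has a given square integrable noise coefficient, so it is solvable by \cite[Theorem 4.2.4]{LR15}. Since $|\Sigma|\le g_*^{p/2}$ and $\frac{pm}2\ge\beta$, Lemma \ref{lin} for $z_1$ and \eqref{ito} for $z_2$ give
\begin{equation}\label{z}
\E\int_{\OO_T}\big(\la^{p-m}|Dz_1|^m+|Dz_2|^p\big)\le c\big(\cN_\la^p(g_*)+\cI_\la(u_0)\big).
\end{equation}
Put $z:=z_1+z_2$ and $\Phi:=F-\nu Dz_1-|Dz_2|^{p-2}Dz_2$. The stochastic integrals cancel in the equation for $v=u-z$, and \eqref{v} holds almost surely.

Let $X:=(|Dz_1|+\|Dz_1(t)\|_m)/\la$ and $Y:=|Dz_2|^p+\|Dz_2(t)\|_p^p$. We have $|\nu Dz_1|^{p'}\le\la^pX^{p'}$, $\|z_1\|_2\le c\|Dz_1\|_m$ and $\|z_2\|_2\le c\|Dz_2\|_p$. Therefore
$$
\psi\le c\big(\la^p(X^p+X^{p'})+Y+g_*^p\big).
$$
As $m>\max\{p,p'\}$ and $\beta>p$, Young's inequality leads to
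$$
M\psi\le\tfrac14\la^p+C\Big(\la^pX^m+Y+\la^p\min\big\{(g_*/\la)^p,(g_*/\la)^\beta\big\}\Big).
$$
The claim follows from \eqref{z}.
\end{proof}

In the following decay estimate neither $z$ nor the intrinsic cylinders appear any more. We write
$$
\mathcal U(\la):=\E\int_{\OO_T\cap\{|Du|>\la\}}|Du|^p.
$$

\begin{lemma}\label{decay}
Let $\ep\in(0,1)$, $R>0$ and $K\ge1$, and let $L_0$ and $\theta$ be as in Lemma \ref{comp}. If $\ba$ is $(\theta K^{-p},R)$-vanishing, then for all $\la>0$
$$
\mathcal U(L_0\la)\le c_0\ep\,\mathcal U(\la/4)+c_0\theta^{-1}\mathcal U(K\la)+C\big(\cN_\la^p(g_*)+\cI_\la(u_0)\big),
$$
where $c_0:=2\cdot5^{n+2}$ and $C=C(\data,q,\OO,\ep,R)$.
\end{lemma}

\begin{proof}
Fix $\la$. Take $z,\Phi$ from Lemma \ref{lift} and $M$ from Lemma \ref{comp}, and define $h$ by \eqref{h}. We argue for a fixed sample point outside a null set.

By Lebesgue's differentiation theorem, $\{|Du|>L_0\la\}$ is contained, up to a null set, in $\mathfrak C:=\OO_T\cap\{\mathcal M^\la h>\la^p\}$. Since $h$ is integrable, each point of $\mathfrak C$ is the center of a largest cylinder $Q_r^\la$ on which the average of $h$ equals $\la^p$. The radii of these cylinders are bounded, and each of them satisfies \eqref{stop}. The cylinders are balls for the metric $\max\{|x-y|,(\la^{p-2}|t-s|)^{1/2}\}$. By Vitali's lemma there is a countable disjoint subfamily $\{Q_i\}$ whose fivefold enlargements cover $\mathfrak C$. From $\int_{Q_i}h=\la^p|Q_i|$ we get
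$$
\la^p|Q_i|\le2\int_{Q_i}\big(h-\tfrac12\la^p\big)_+.
$$
We apply Lemma \ref{comp} on the enlarged cylinders and sum over $i$:
\begin{equation}\label{path}
\int_{\{|Du|>L_0\la\}}|Du|^p\le c_0\ep\int_{\OO_T}\big(h-\tfrac12\la^p\big)_+.
\end{equation}
The last integrand is at most
$$
|Du|^p\chi_{\{|Du|>\la/4\}}+\theta^{-1}|Du|^p\chi_{\{|Du|>K\la\}}+\big(M\psi-\tfrac14\la^p\big)_+.
$$
Both sides of \eqref{path} are random variables, so no measurable selection of the cylinders is needed. We take expectations and use Lemma \ref{lift}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gradient estimates for stochastic parabolic systems}\label{s6}

It remains to integrate over the levels. No constant in this section depends on the truncation parameter $j$ in \eqref{weight}.

\begin{lemma}\label{absorb}
There are $\sigma\in(0,1]$ and $c\ge1$, depending only on $\data$ and $\OO$, such that in both situations of Section \ref{s3}, for $p<q\le p+\sigma$ and $q_1=p$,
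$$
\E\int_Q\zeta^2\Psi(|Du|)\le\frac12\,\E\int_Q\Psi(|Du|)+c\,\E\Big([\bar u(0)]_\rho^\rho+\int_Qg^q\Big).
$$
\end{lemma}

\begin{proof}
Since $q\le p+1$, the exponents \eqref{exp} and the constant in \eqref{sp1} do not depend on $q$. The functions $\gamma$ and $g$ do not depend on $\la$. We integrate \eqref{sp1} against $d\phi(\la)$ and note that $\phi(\gamma)\ge\phi(|Du|)$ on $Q$. By Lemma \ref{int},
$$
\E\int_Q\zeta^2\Psi(|Du|)\le c\,\E\int_Q\gamma^{p-\vartheta}g^\vartheta\phi(\gamma)+c(q-p)\,\E\int_Q\Psi(\gamma)+c\,\E[\bar u(0)]_\rho^\rho.
$$
Let $\eta\in(0,1)$. Considering the cases $g\le\eta\gamma$ and $g>\eta\gamma$, we see that
$$
\gamma^{p-\vartheta}g^\vartheta\phi(\gamma)\le\eta^\vartheta\Psi(\gamma)+\eta^{-q}g^q.
$$
Also $\Psi(\gamma)\le2^{p+1}(\Psi(|Du|)+g^q)$ by \eqref{doub}. It suffices to choose $\eta$ and $\sigma$ with $2^{p+1}c(\eta^\vartheta+\sigma)\le\frac12$.
\end{proof}

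\begin{lemma}\label{trace}
For every $q>p$, a solution of \eqref{eq} satisfies
$$
\E\sup_{0\le t\le T}[u(t)]_\rho^\rho\le c(\data,q,\OO)\,\E\Big([u_0]_\rho^\rho+\int_{\OO_T}|Du|^q+f^q\Big).
$$
\end{lemma}

\begin{proof}
Take $q_1=q$, so that $\phi(\la)=\la^{\rho-2}$ and
$$
[a]_\rho^\rho=\frac{2^\rho\rho}{\rho-2}\int_0^\infty\la^2\big|\{|Z_a|>2\la\}\big|\,d\phi(\la).
$$
Integrate \eqref{sp2} against $d\phi$ and apply Lemma \ref{int}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Replacing $u$ by $r^{-1}u(rx,r^2t)$ and $W$ by $r^{-1}W(r^2t)$, we may assume that $r=1$ and $\OO=B_2$. We prove \eqref{loc} with $T$ a bounded stopping time. Denote the expectation on its right-hand side by $\mathcal H$, and assume that it is finite. With $q_1=p$ and $1\le\varrho\le2$, set
$$
Q(\varrho):=B_\varrho\times((2-\varrho)s,\infty),\qquad\mathcal S(\varrho):=\E\int_{Q(\varrho)\cap\OO_T}\Psi(|Du|).
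$$
The function $\mathcal S$ is bounded, because $\Psi(\la)\le j^{q-p}\la^p$. For $1\le\varrho_1<\varrho_2\le2$ we choose $\zeta$ supported in $Q_*:=Q(\varrho_2)$ and equal to $1$ on $Q(\varrho_1)$, with $\ell=(\varrho_2-\varrho_1)/2$ and $\tau=(\varrho_2-\varrho_1)s/2$. Lemma \ref{absorb} gives
$$
\mathcal S(\varrho_1)\le\tfrac12\mathcal S(\varrho_2)+c(\varrho_2-\varrho_1)^{-p-1}\mathcal H.
$$
The standard iteration lemma \cite[Lemma 6.1]{Giu03} yields $\mathcal S(1)\le c\mathcal H$. Letting $j\to\infty$ proves \eqref{loc}.

Now let $p>\frac{2n}{n+2}$. By the parabolic Sobolev inequality, $u\in L^{p(n+2)/n}(\OO_T)$ almost surely, and $\frac{p(n+2)}n>\max\{p,2\}$. After decreasing $\sigma$, the integrand on the right-hand side of \eqref{loc} is therefore almost surely integrable. Let $T_i$ be the first time at which its integral reaches $i$, with $T_i=T$ if there is no such time. We apply \eqref{loc} with the stopping time $T_i$. Since almost surely $T_i=T$ for large $i$, the last assertion follows. \qed

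\subsection{Proof of Theorem \ref{thm2}}
We use Lemma \ref{absorb} in case (G), where $\zeta=1$ and $g=f$. The first term on its right-hand side is finite and can be absorbed. Letting $j\to\infty$, we obtain the gradient estimate in \eqref{main}. Lemma \ref{trace} supplies the remaining term. \qed

\subsection{Proof of Theorem \ref{thm3}}
Assume that the right-hand side of \eqref{main} is finite. Let $q_1:=\min\{q,p+\sigma\}>p$, with $\sigma$ from Theorem \ref{thm2}. The data are admissible for the exponent $q_1$, because $|Z_{u_0}|^{q_1-p+2}\le|Z_{u_0}|^2+|Z_{u_0}|^\rho$ and $f^{q_1}\le f^p+f^q$. Hence Theorem \ref{thm2} shows that, for the weight \eqref{weight} with this $q_1$,
$$
\mathcal S:=\E\int_{\OO_T}\Psi(|Du|)<\infty.
$$
For every $L>0$ we have $\int_0^\infty\mathcal U(L\la)\,d\phi(\la)=\E\int_{\OO_T}|Du|^p\phi(|Du|/L)$. We integrate the estimate of Lemma \ref{decay} against $d\phi$. By \eqref{doub} and Lemma \ref{int},
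\begin{equation}\label{fin}
\mathcal S\le c_0L_0^{q-p}\big(4^{q-p}\ep+\theta^{-1}K^{p-q_1}\big)\mathcal S+C\,\E\Big([u_0]_\rho^\rho+\int_{\OO_T}\Psi(g_*)\Big).
\end{equation}

We now fix the parameters. First we choose $\ep$ with $c_0(4L_0)^{q-p}\ep\le\frac14$, which determines $\theta$. Next we choose $K$ with $c_0L_0^{q-p}\theta^{-1}K^{p-q_1}\le\frac14$, and we set $\delta:=\theta K^{-p}$. None of these numbers depends on $R$, while the constant $C$ in \eqref{fin} now depends only on $\data$, $q$, $\OO$ and $R$. For $\kappa\le1$ we have $g_*\le c(\kappa^{2/p}|Du|+f+\|u(t)\|_2)$, and so
$$
\Psi(g_*)\le c\big(\kappa^2\Psi(|Du|)+f^q+\|u(t)\|_2^q\big).
$$
Finally we choose $\kappa$ so small that $Cc\kappa^2\le\frac14$ and $4(\rho-1)\kappa^2\le\La_0$. Then \eqref{fin} and Lemma \ref{low} give
$$
\mathcal S\le C\,\E\Big([u_0]_\rho^\rho+\int_{\OO_T}f^q\Big).
$$
Letting $j\to\infty$ and applying Lemma \ref{trace}, we arrive at \eqref{main}. \qed

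%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
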